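\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\diag}{\operatorname{diag}}
\def\cA{{\mathcal A}}
\def\cG{{\mathcal G}}
\def\cM{{\mathcal M}}
\def\cN{{\mathcal N}}
\def\cO{{\mathcal O}}
\def\cS{{\mathcal S}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\cZ{{\mathcal Z}}
\def\C{{\mathbb C}}
\def\F{{\mathbb F}}
\def\Q{{\mathbb Q}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\vk{{\mathbf k}}
\def\vf{{\mathbf f}}

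\begin{document}

\title[Multiplicative relations between matrices]
{Counting multiplicative relations between integer matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For all $n,s\ge 2$ we obtain an asymptotic formula for the number of multiplicatively dependent $s$-tuples of $n\times n$ integer matrices with entries of size at most $H$, and a similar formula for $\SL_n(\Z)$. In both cases almost all dependent tuples contain a matrix of finite order. The first formula confirms a prediction of P.~Habegger, A.~Ostafe and I.~E.~Shparlinski. We also find the growth exponent of dependent tuples of maximal rank, up to a term which is bounded in $s$.

Furthermore, we show that almost all tuples satisfy no relation with a bounded number of syllables, whatever its exponents are. Under the Greenberg--Shalom hypothesis, the restriction on the number of syllables cannot be removed.
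\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Set-up and motivation}
Let $\cM_n(\Z;H)$ be the set of $n\times n$ matrices with integer entries in $[-H,H]$, and let $\SL_n(\Z;H)$ consist of those of determinant $1$. We fix $n\ge2$ and let $H\to\infty$.

Following Habegger, Ostafe and Shparlinski~\cite{HOS}, we call a tuple of non-singular matrices $(A_1,\ldots,A_s)$ \emph{multiplicatively dependent} if
\begin{equation}\label{eq:rel}
A_1^{k_1}\cdots A_s^{k_s}=I_n
\end{equation}
for some integers $k_1,\ldots,k_s$, not all zero. It is \emph{of maximal rank} if, in addition, no proper sub-tuple is dependent. We write $\cN_{n,s}(H)$ and $\cS_{n,s}(H)$ for the sets of dependent tuples in $\cM_n(\Z;H)^s$ and in $\SL_n(\Z;H)^s$, and $\cN^*_{n,s}(H)\subseteq\cN_{n,s}(H)$ for the set of tuples of maximal rank.

More generally, a \emph{relation with $L$ syllables} is an identity
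\begin{equation}\label{eq:word}
A_{i_1}^{k_1}\cdots A_{i_L}^{k_L}=I_n,\qquad i_j\ne i_{j+1},\quad k_j\in\Z\setminus\{0\},
\end{equation}
and a tuple is \emph{free} if it satisfies no such relation with $L\ge 1$.

The scalar case is due to Pappalardi, Sha, Shparlinski and Stewart~\cite{PSSS}. There the exponents can always be taken of size $(\log H)^{O(1)}$. For matrices this is false, see~\cite[Section~12]{HOS}. So one has to count integer points on an infinite union of varieties, without knowing which of them matter. This is the main difficulty which we address.

\subsection{Previous results}
Let $R_n(H;f)$ be the number of matrices in $\cM_n(\Z;H)$ with characteristic polynomial $f$. For fixed $f$ its asymptotic behaviour has been found by Eskin, Mozes and Shah~\cite{EMS} in the irreducible case, by Zhang~\cite{Zha} in the squarefree case (both for Euclidean balls), and by Luo, Song and Zeng~\cite{LSZ} in general. The uniform bound
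\begin{equation}\label{eq:HOS}
R_n(H;f)\le H^{n(n-1)/2+o(1)}
\end{equation}
is conjectured in~\cite{HOS} and proved there for $n=2$. Habegger~\cite{Hab} has proved it for $n=3$, and Browning, Gundlach and Sawin~\cite{BGS} have obtained weaker bounds for $n\ge4$.

The upper bound on $\#\cN_{n,s}(H)$ in~\cite[Theorem~2.6]{HOS} comes from taking determinants in~\eqref{eq:rel}. Even with~\eqref{eq:HOS} it saves at most $H^{2n}$ over the trivial bound. However, it is predicted in~\cite[Section~12]{HOS} that most dependent tuples contain a matrix of finite order, which corresponds to a saving of about $H^{n^2/2}$. For tuples of maximal rank, \cite[Theorem~2.5]{HOS} places the exponent between roughly $sn^2/2$ and $sn^2-sn/2$.

Determinants say nothing about $\SL_n(\Z)$, and the same section of~\cite{HOS} asks for a method which covers this group. Only $s=2$ is treated in~\cite{HOS}, while Bulinski, Ostafe and Shparlinski~\cite{BOS} have found the correct exponent for $n=2$. See also Fuchs and Rivin~\cite{FR}, where a matrix and its inverse are both assumed small. For the same reason, the relations~\eqref{eq:word} in $\cM_n(\Z;H)$ have been counted only when the exponents of some $A_i$ have a non-zero sum, see~\cite[Theorem~2.8]{HOS}.

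\subsection{Our approach}
We make no attempt to bound the exponents. Instead we fix the characteristic polynomials. This fixes the multiplicative group generated by the eigenvalues, and a relation between diagonalisable matrices becomes a system of unit equations whose coefficients vary but have small height. Using a theorem of Evertse, Schlickewei and Schmidt~\cite{ESS}, we show that $(\log H)^{O(1)}$ exponent vectors then serve all such tuples simultaneously. This confines the tuples with given characteristic polynomials to a hypersurface, about which we know only its degree. To see that such hypersurfaces contain few integer points, we conjugate by matrices of prime determinant, a device which goes back to Linnik~\cite{Lin}.

Unit equations have been applied to products of powers of fixed semisimple matrices by Corvaja, Rapinchuk, Ren and Zannier~\cite{CRRZ}. One-parameter families of such equations have been studied, by a different method, by Amoroso, Masser and Zannier~\cite{AMZ}. We also need~\eqref{eq:HOS} as an auxiliary result, and we supply a proof in Section~\ref{sec:charpoly}.

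\subsection{Notation and conventions}
Throughout, we put
\[
e=n(n-1)/2,\qquad\text{so that}\qquad n^2=2e+n.
\]
The constants implied by $O$, $\ll$ and $\asymp$, and the rate of decay of $o(1)$, may depend on $n$, $s$ and $L$, but never on matrices, polynomials or exponents. When a hypothesis contains an implied constant, those in the conclusion may depend on it.

We use $\|A\|$ for the Euclidean norm and $h$ for the absolute logarithmic height. A polynomial $f$ with $f(0)\ne0$ is \emph{degenerate} if it has a multiple root, or two distinct roots whose ratio is a root of unity. Otherwise it is \emph{non-degenerate}. These terms apply to a non-singular matrix through its characteristic polynomial.

\section{Main results}

\subsection{Counting multiplicatively dependent matrices}
Let $T_n(H)$ and $T_n^1(H)$ be the numbers of matrices of finite order in $\cM_n(\Z;H)$ and in $\SL_n(\Z;H)$, respectively.

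\begin{thm}\label{thm:M}
For $n,s\ge2$ and $\vartheta_n=\max\{0,n(n-3)/2\}$, we have
\[
\#\cN_{n,s}(H)=s\,T_n(H)\,(2\lfloor H\rfloor+1)^{(s-1)n^2}+O\left(H^{(s-1)n^2+\vartheta_n+o(1)}\right).
\]
\end{thm}

Tuples with $A_1=A_2$ show that the exponent in the error term is optimal for $n=2,3$.

\begin{thm}\label{thm:SL}
For $n\ge2$ there is $\delta=\delta(n)>0$ such that for all $s\ge2$ we have
\[
\#\cS_{n,s}(H)=s\,T^1_n(H)\left(\#\SL_n(\Z;H)\right)^{s-1}+O\left(H^{(s-1/2)(n^2-n)-\delta}\right).
\]
\end{thm}

The size of the main terms can be read off from~\cite{LSZ}. Let $\ell(n)$ be the largest number of distinct cyclotomic polynomials whose degrees add up to $n$, and define $\ell_1(n)$ in the same way with $X+1$ excluded. The binary expansion of $n$ shows that such collections exist. If $f$ is a product of $\ell$ distinct cyclotomic polynomials, then all matrices with characteristic polynomial $f$ have finite order, and $R_n(H;f)\sim c(f)H^e(\log H)^{\ell-1}$ with $c(f)>0$ by~\cite[Theorem~1.2]{LSZ}. For any other matrix of finite order the minimal polynomial has degree less than $n$, and there are at most $H^{e-1+o(1)}$ of these by~\cite[Corollary~1.3]{LSZ}. Since $\#\SL_n(\Z;H)\asymp H^{2e}$ by~\cite{DRS}, we obtain the following.

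\begin{cor}
For $n,s\ge 2$, with some constant $c_{n,s}>0$, we have
\begin{align*}
\#\cN_{n,s}(H)&\sim c_{n,s}H^{sn^2-n(n+1)/2}(\log H)^{\ell(n)-1},\\
\#\cS_{n,s}(H)&\asymp H^{(s-1/2)(n^2-n)}(\log H)^{\ell_1(n)-1}.
\end{align*}
\end{cor}

Next we show that for long tuples of maximal rank the determinants account for all but a bounded part of the saving.

\begin{thm}\label{thm:max}
For $n\ge2$ there is a constant $c_n$ such that for all $s\ge2$ we have
\[
H^{sn^2-\lceil s/2\rceil n-n(n-1)/2+o(1)}\ge\#\cN^*_{n,s}(H)\gg H^{sn^2-sn/2-c_n}.
\]
\end{thm}

\subsection{Counting non-free tuples}
In the next result there is no condition on the sizes or the sums of the exponents.

\begin{thm}\label{thm:free}
For $n\ge2$ there is $\delta=\delta(n)>0$ such that, for all fixed $s$ and $L$, only $O(H^{sn^2-\delta})$ tuples of non-singular matrices in $\cM_n(\Z;H)^s$ satisfy a relation with at most $L$ syllables.
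\end{thm}

We do not prove that almost all tuples are free, and there is a serious obstacle to doing so. The \emph{Greenberg--Shalom hypothesis}~\cite[Hypothesis~1.1]{BFML} concerns a finite product $G$ of real and $p$-adic semisimple groups with finite centre and no compact factors. It asserts that a discrete Zariski dense subgroup of $G$ is an arithmetic lattice if the closure of its commensurator has finite index in $G$.

\begin{thm}\label{thm:GS}
Assume the Greenberg--Shalom hypothesis. Then for $n,s\ge2$ there are $\gg H^{sn^2}$ non-free tuples of non-singular matrices in $\cM_n(\Z;H)^s$.
\end{thm}

This is the only conditional result of the paper.

\section{Diophantine background}

\subsection{Unit equations with varying coefficients}
We use the following form of~\cite[Theorem~2.1]{ESS}.

\begin{lemma}\label{lem:ESS}
For $m\ge2$ there is $\varepsilon_m>0$ with the following property. Let $\Gamma\subseteq(\overline\Q^*)^m$ be a group of finite rank $\rho$. Then the points $(\xi_1z_1,\ldots,\xi_mz_m)$ with
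\[
\xi_1z_1+\cdots+\xi_mz_m=1,\quad \xi\in\Gamma,\quad z\in(\overline\Q^*)^m,\quad h(z)\le\varepsilon_m(1+h(\xi)),
\]
lie in a union of proper linear subspaces of $\overline\Q^m$ whose number is bounded in terms of $m$ and $\rho$.
\end{lemma}

\begin{lemma}\label{lem:ratios}
Let $K$ be a number field of degree $O(1)$ and let $\Gamma\subseteq K^*$ be a group of rank $O(1)$. There is a set $\Sigma\subseteq\Gamma$ of cardinality $(\log H)^{O(1)}$ such that all ratios $x_i/x_j$ belong to $\Sigma$ whenever
\[
c_1x_1+\cdots+c_mx_m=0,\qquad x_i\in\Gamma,\quad c_i\in\overline\Q^*,\quad h(c_i)\ll\log H,
\]
with $m=O(1)$ and no vanishing proper subsum.
\end{lemma}

\begin{proof}
Put $y_i=c_ix_i$. Let $\cW$ be any linear subspace of the hyperplane $y_1+\cdots+y_m=0$. We show by induction on $\dim\cW$ that the solutions with $y\in\cW$ give $(\log H)^{O(1)}$ ratios, uniformly in $\cW$. We may assume that there is such a solution.

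Call $J\subseteq\{1,\ldots,m\}$ a \emph{circuit} if it is a minimal set of coordinates which are linearly dependent on $\cW$. It carries a relation $\sum_{i\in J}b_iy_i=0$ with all $b_i\ne0$, and these relations span the linear forms which vanish on $\cW$. Join two indices if they lie in a common circuit. The resulting graph is connected, since the sum of the $y_i$ over any of its components vanishes on $\cW$.

For each circuit $J$ fix $j\in J$ and put
\[
\xi_J=\left(-b_ix_i/(b_jx_j)\right)_{i\in J\setminus\{j\}},\qquad z_J=(c_i/c_j)_{i\in J\setminus\{j\}}.
\]
Then $\xi_J$ lies in a group of rank $O(1)$ which does not depend on the solution. Suppose that $h(\xi_J)>C\log H$ for some $J$, where $C$ is a large constant. Then $\#J\ge3$, as otherwise $\xi_Jz_J=1$, and Lemma~\ref{lem:ESS} applies. The coordinates in $J\setminus\{j\}$ are independent on $\cW$. Hence $y$ lies in one of $O(1)$ proper subspaces of $\cW$, and we use the induction hypothesis.

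For the remaining solutions $h(\xi_J)\le C\log H$ for all $J$. If $x$ and $x'$ are two of them, the $b_i$ cancel in $\xi_J/\xi_J'$. By connectedness, all the elements $(x_i/x_j)/(x'_i/x'_j)$ of $\Gamma$ have height $O(\log H)$. Now $\Gamma$ has $O(1)$ torsion elements, and $h$ induces a norm on $\Gamma\otimes\R$ which is $\gg1$ on all other elements of $\Gamma$, by Northcott's theorem. So $\Gamma$ has only $(\log H)^{O(1)}$ elements of height $O(\log H)$.
\end{proof}

\begin{lemma}\label{lem:classes}
Let $\lambda_{j,a}$, $1\le j\le L$, $1\le a\le n$, be non-zero algebraic numbers of degree at most $n$. Then $\Z^L$ can be split into $(\log H)^{O(1)}$ classes with the following property. For any polynomial $F$ of degree $O(1)$ with algebraic coefficients of height $O(\log H)$, the vanishing of $F$ at the point $(\lambda_{j,a}^{k_j})_{j,a}$ depends only on the class of $\vk=(k_1,\ldots,k_L)$.
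\end{lemma}

\begin{proof}
Take $\Sigma$ from Lemma~\ref{lem:ratios} for the group generated by the $\lambda_{j,a}$. For each pair of monomials of admissible degree, consider their ratio at the given point. Record this ratio if it belongs to $\Sigma$, and otherwise record that it does not. Vectors with the same records form a class. If $F$ vanishes for $\vk$, split its terms into minimal vanishing subsums. Within each subsum all ratios of monomials lie in $\Sigma$, so the same subsums vanish for every vector in the class of $\vk$.
\end{proof}

\subsection{Determinants and pairs}
We recall two facts, which are established in~\cite[Section~7.1]{HOS} and in the proof of~\cite[Lemma~4.2]{HOS}, respectively.

\begin{lemma}\label{lem:old}
Consider tuples in $\cM_n(\Z;H)^r$ with $A_1^{k_1}\cdots A_r^{k_r}=I_n$ for some non-zero integers $k_1,\ldots,k_r$.
\begin{itemize}
\item[(i)] The vector $(\det A_1,\ldots,\det A_r)$ takes at most $H^{\lfloor r/2\rfloor n+o(1)}$ values.
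\item[(ii)] If $r=2$ and $A_2$ is given, there are $(\log H)^{O(1)}$ possibilities for the characteristic polynomial of $A_1$.
\end{itemize}
\end{lemma}

\section{Preliminaries on matrices}

\subsection{Matrices with a given characteristic polynomial}\label{sec:charpoly}
Fix $C\in\cM_n(\Z;H)$ with characteristic polynomial $f$. Let $\Delta$ be the discriminant of the squarefree part of $f$, so that $0<|\Delta|\le H^{O(1)}$. The conjugacy class $\cO$ of $C$ is a variety over $\Q$ of dimension $2m\le 2e$, and it carries the Kirillov--Kostant symplectic form
\[
\omega_A([U,A],[V,A])=\Tr(A[U,V]).
\]
For a place $v$ of $\Q$, let $\mu_v$ be the measure $|\omega^m/m!|_v$ on $\cO(\Q_v)$, and put
\[
M_\infty=\mu_\infty\{A:\ \|A\|\le2nH\},\qquad M_p=\mu_p\{A:\ A\in\cM_n(\Z_p)\}.
\]
The following is a uniform variant of Harish-Chandra's bound on normalised orbital integrals. We use the standard description of $\cO$ as an induced orbit.

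\begin{lemma}\label{lem:local}
We have $M_\infty\ll H^m$ and $M_p\ll1$. If $p\nmid\Delta$, then $M_p\le1+O(1/p)$.
\end{lemma}

\begin{proof}
Let $K$ be the splitting field of $f$ over $\Q_v$. For $A\in\cO$, take the kernels of $(A-\lambda)^j$, $j=1,2,\ldots$, for the first root $\lambda$, then add those for the second root, and so on. This gives a flag, depending equivariantly on $A$, on whose graded pieces $A$ acts by scalars. Let $P$ be the corresponding group of block upper triangular matrices, $\mathfrak n$ the space of strictly block upper triangular matrices, and $D$ the diagonal matrix of these scalars. The dimension of the centraliser of $A$ is the sum of the squares of the block sizes, so $\dim\mathfrak n=m$.

By Gaussian elimination with pivoting, each $A\in\cO(\Q_v)$ can be written over $K$ as
\[
A=wu(D+Y)u^{-1}w^{-1},\qquad Y\in\mathfrak n.
\]
Here $w$ is a permutation matrix and $u$ is block lower unitriangular, with entries which are $O(1)$ if $v=\infty$ and integral if $v=p$. For fixed $w$, the entries of $u$ and $Y$ are rational functions of $A$ of degree $O(1)$. By equivariance $D+Y$ stays in one $P$-orbit, so $dY=[\eta,D+Y]$ with $\eta$ in the Lie algebra of $P$. Substituting $u^{-1}du+\eta$ into the definition of $\omega$, we find
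\[
\omega=-d\Tr\left((D+Y)u^{-1}du\right)=-d\Tr\left(Yu^{-1}du\right)=\sum_{j=1}^m du_j\wedge dy_j,
\]
where the $u_j$ are the free entries of $u$ and the $y_j$ are the entries of $Yu^{-1}$ in the transposed positions. These coordinates determine $A$. On the sets to be measured, $y_j\ll H$ if $v=\infty$, and $y_j$ is integral if $v=p$.

Expand $u_j$ and $y_j$ in an integral basis of $K/\Q_p$, or into real and imaginary parts. Then $\omega^m/m!$ becomes a combination, with coefficients of absolute value at most $1$, of $O(1)$ forms $d\varphi_1\wedge\cdots\wedge d\varphi_{2m}$. Each $\varphi=(\varphi_1,\ldots,\varphi_{2m})$ is a rational map over $\Q_v$ of degree $O(1)$. It takes our set into a box of volume $O(H^m)$, or into $\Z_p^{2m}$, and by B\'ezout's theorem each of its fibres has $O(1)$ isolated points. The change of variables formula gives the first two bounds.

If $K=\Q_p$, no expansion is needed. Each residue class of flags contributes at most $p^{-m}$, and there are $(1+O(1/p))p^m$ classes. So $M_p\le1+O(1/p)$. The same argument works for nilpotent classes over any finite extension of $\Q_p$.

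Now let $p\nmid\Delta$. The semisimple part $S$ of an integral $A$ lies in $\Z_p[A]$, and $\Z_p[S]$ is a product of rings of integers $\mathfrak o_j$ of unramified extensions. Hence all these $S$ form one $\GL_n(\Z_p)$-orbit. Moreover, $\cM_n(\Z_p)$ is the direct sum, orthogonal for the trace form, of the centraliser $\prod_j\cM_{n_j}(\mathfrak o_j)$ of $S$ and a module on which $U\mapsto[U,A]$ is invertible. Integrating along the fibres of $A\mapsto S$, we see that $M_p$ is the product of
\[
\frac{\vol\GL_n(\Z_p)}{\prod_j\vol\GL_{n_j}(\mathfrak o_j)}=1+O(1/p)
\]
and of the analogues of $M_p$ for nilpotent classes over the $\mathfrak o_j$. Here each full matrix ring has volume $1$. The last bound follows.
\end{proof}

We now compare a lattice point count with a volume by thickening the points, as is customary in this area; see~\cite{DRS,EMS}.

\begin{lemma}\label{lem:charpoly}
Uniformly over $f$, we have $R_n(H;f)\le H^{e+o(1)}$.
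\end{lemma}

\begin{proof}
There are $O(1)$ conjugacy classes with characteristic polynomial $f$. So it suffices to bound the number $N$ of matrices $A\in\cM_n(\Z;H)$ which are conjugate to $C$ over $\Q$. Let $\cZ\subseteq\cM_n(\Q)$ be the centraliser algebra of $C$, of dimension $\rho$ say, and let $\mathfrak o=\cZ\cap\cM_n(\Z)$. The lattice
\[
\Lambda_A=\{g\in\cM_n(\Z):\ Ag=gC\}
\]
has rank $\rho$ and a basis of size $H^{O(1)}$, and it contains a non-singular matrix. So for a suitable $R=H^{O(1)}$ it contains $\gg R^\rho/\covol\Lambda_A$ non-singular matrices of norm at most $R$. Put
\[
\psi(g)=R^{-\rho}\covol(g\mathfrak o),\qquad \theta(g)=[\Lambda_{gCg^{-1}}:g\mathfrak o]^{-1}.
\]
Then
\begin{equation}\label{eq:frame}
N\ll\sum_g\psi(g)\theta(g),
\end{equation}
where $g$ runs over the non-singular integer matrices with $\|g\|\le R$ and $gCg^{-1}\in\cM_n(\Z;H)$.

We group the terms into cosets $\GL_n(\Z)g$, on which $\theta$ is constant. Let $dg=|\det g|^{-n}\prod dg_{ij}$ at each place. Fix a small neighbourhood $U$ of $I_n$ in $\GL_n(\R)$ for which the sets $U\gamma$, $\gamma\in\GL_n(\Z)$, are disjoint. Since $\psi\asymp\psi(g)$ on $Ug$, the sum of $\psi$ over the terms of one coset is $O(J_\infty)$, where
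\[
J_\infty=\int_{\|g\|\le2R,\ \|gCg^{-1}\|\le2nH}\psi(g)\,dg.
\]
Cosets correspond to lattices $g^{-1}\Z^n$, and $\theta$ is the product of its $p$-adic analogues $\theta_p$. Hence the sum of $\theta$ over the cosets which occur in~\eqref{eq:frame} is at most $\prod_{p\le Z}J_p$ for any $Z\ge R^n$, where
\[
J_p=\frac1{\vol\GL_n(\Z_p)}\int_{g,\ gCg^{-1}\in\cM_n(\Z_p)}\theta_p(g)\,dg.
\]

We integrate along the fibres $g_0\cZ^*$ of $g\mapsto gCg^{-1}$. Let $du$ be the additive measure on $\cZ\otimes\Q_v$ given by a basis of $\mathfrak o$, and let $\mathrm{Nm}(u)$ be the determinant of left multiplication by $u$ on $\cZ$. By left invariance,
\[
dg=|c|_v\,d\mu_v\,\frac{du}{|\mathrm{Nm}(u)|_v}
\]
with $c\in\Q^*$ independent of $v$. Evaluation at $g=I_n$ shows that $h(c)\ll\log H$.

Since $\psi(g_0u)=|\mathrm{Nm}(u)|\psi(g_0)$, each real fibre contributes $R^{-\rho}$ times the volume of a $\rho$-dimensional ball of radius $2R$. Thus $J_\infty\ll|c|M_\infty$. Similarly $\theta_p(g_0u)=|\mathrm{Nm}(u)|_p\theta_p(g_0)$, and $1/\theta_p(g_0)$ is the volume of $\{u:\ g_0u\in\cM_n(\Z_p)\}$. So each $p$-adic fibre contributes $1$, and $J_p=(1+O(1/p))|c|_pM_p$.

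Take $Z=H^{O(1)}$ larger than all primes occurring in $c$. Then $c$ disappears by the product formula. As $\Delta$ has $o(\log H)$ prime divisors, Lemma~\ref{lem:local} gives $N\le H^{m+o(1)}$.
\end{proof}

\subsection{Degenerate polynomials}
Let $f\in\Z[X]$ be monic of degree $n$ with $f(0)\ne0$. Group its roots, with multiplicity, into \emph{clusters}, two roots being in the same cluster if their ratio is a root of unity. The Galois group permutes the clusters. Suppose that its $j$-th orbit consists of $a_j$ clusters with $b_j$ roots each. We call the list of pairs $(a_j,b_j)$ the \emph{shape} of $f$ and put
\[
z(f)=\sum_ja_jb_j^2,\qquad \sigma(f)=e-\sum_jb_j\frac{a_j(a_j-1)}2 .
\]
Thus $z(f)\ge n$, with equality exactly when $f$ is non-degenerate. We call $f$ \emph{totally degenerate} if it has only one cluster. In this case $z(f)=n^2$ and $\sigma(f)=e$.

\begin{lemma}\label{lem:shape}
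\begin{itemize}
\item[(i)] There are at most $H^{e-\sigma+o(1)}$ polynomials $f$ with roots $O(H)$, a given constant term and a given shape, where $\sigma=\sigma(f)\ge0$.
\item[(ii)] If $f$ is degenerate but not totally degenerate, then $\sigma(f)\ge n$ and $2\sigma(f)\ge z(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\pi_1,\ldots,\pi_{a_j}$ be the products of the roots in the clusters of the $j$-th orbit. Then $\prod_i(X-\pi_i)\in\Z[X]$, its $i$-th coefficient is $O(H^{ib_j})$, and its constant term divides $f(0)$. So there are at most $H^{b_ja_j(a_j-1)/2+o(1)}$ choices for this polynomial. Each root $\lambda$ in the $i$-th cluster satisfies $\lambda^{b_j}=\zeta\pi_i$ with a root of unity $\zeta$ of bounded order. This gives the count in~(i).

With $n_j=a_jb_j$ we have
\[
2\sigma(f)=z(f)-n+\sum_jn_j(a_j-1)(b_j-1)+\sum_{i\ne j}n_in_j ,
\]
so $\sigma(f)\ge0$. In~(ii), suppose first that there is only one orbit. Then $a_1,b_1\ge2$ and $n\ge4$. The first sum is at least $n$, and $2\sigma(f)=n^2(1-1/b_1)\ge 2n$. If there are several orbits, the second sum is at least $2n-2\ge n$, while $z(f)-n\ge2$. Both claims follow in either case.
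\end{proof}

Summing over $O(H^n)$ determinants and using Lemma~\ref{lem:charpoly}, we obtain
\begin{equation}\label{eq:deg}
\#\{A\in\cM_n(\Z;H):\ A\text{ is degenerate}\}\le H^{n^2-\min\{n,e\}+o(1)}.
\end{equation}

\subsection{Matrices with a prime determinant}

\begin{lemma}\label{lem:prime}
For each prime $\ell$ there is a set $\cG_\ell$ of $\asymp\ell^{n-1}$ integer matrices $g$ with $\det g=\ell$ and $\|g\|\ll\ell^{1/n}$, for which the lattices $g\Z^n$ are distinct.
\end{lemma}

\begin{proof}
There are $(\ell^n-1)/(\ell-1)$ sublattices of index $\ell$ in $\Z^n$. There are at most $\ell/4$ non-zero integer vectors with entries of size at most $\ell^{1/n}/6$, and each lies in a proportion at most $1/\ell$ of the sublattices. By Minkowski's second theorem, each sublattice which contains none of them has a basis of size $O(\ell^{1/n})$.
\end{proof}

\subsection{Hypersurfaces in conjugacy classes}
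Let $\cA$ be either $\cM_n(\Z)$ or $\SL_n(\Z)$, and put $\cA(H)=\cA\cap\cM_n(\Z;H)$. There is $\eta=\eta(n)>0$ such that for $q\le H^\eta$ each residue class of $\cA$ modulo $q$ contains its expected share of $\cA(H)$, up to a factor $1+O(H^{-\eta})$. This is obvious for $\cM_n(\Z)$, and for $\SL_n(\Z)$ it follows from Nevo and Sarnak~\cite[Theorem~3.2]{NS}.

For non-degenerate $f$, the complex matrices with characteristic polynomial $f$ form one conjugacy class $\cV_f$, which is an irreducible variety.

\begin{lemma}\label{lem:hyper}
There is $\delta=\delta(n)>0$ with the following property. For each tuple $\vf=(f_1,\ldots,f_s)$ of non-degenerate polynomials, let $F_\vf$ be a complex polynomial of degree $(\log H)^{O(1)}$ which does not vanish identically on $\cV_{f_1}\times\cdots\times\cV_{f_s}$. Then the tuples in $\cA(H)^s$ which have non-degenerate characteristic polynomials $\vf$ and satisfy $F_\vf(A_1,\ldots,A_s)=0$ form a proportion $O(H^{-\delta})$ of $\cA(H)^s$.
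\end{lemma}

\begin{proof}
We first reduce to $s=1$. Given such a tuple, take the least $i$ for which $F_\vf(A_1,\ldots,A_i,\cdot)$ vanishes identically on the product of the remaining classes. Fix $i$ and all $A_j$ with $j\ne i$. For each $f_i$ that occurs we can specialise the last $s-i$ arguments of $F_\vf(A_1,\ldots,A_{i-1},\cdot)$, within their classes, to get a polynomial which is not identically zero on $\cV_{f_i}$. It vanishes at every admissible $A_i\in\cV_{f_i}$.

So let $s=1$, and let $\alpha$ be the proportion to be estimated. Put $Z=H^{\eta/3}$ and let $\cG$ be the union of the sets $\cG_\ell$ over the primes $\ell\in[Z,2Z]$.

\textbf{Step 1:} Most matrices have many conjugates.

Let $\nu_\ell(A)$ count the $g\in\cG_\ell$ for which $g^{-1}Ag$ is integral, that is, for which $A$ preserves the hyperplane $g\Z^n/\ell\Z^n$ of $\F_\ell^n$. A random residue class of $\cA$ modulo $\ell$ preserves a given hyperplane with probability $\asymp\ell^{1-n}$, and two distinct ones with probability $O(\ell^{2-2n})$. So $\nu_\ell$ has mean $\asymp1$ and variance $O(1)$, and distinct primes are independent.

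Let $M\asymp Z/\log Z$ be the sum of these means. By equidistribution, the average of $(\sum_\ell\nu_\ell(A)-M)^2$ over $\cA(H)$ is $O(M+M^2H^{-\eta})=O(M)$. Hence $\sum_\ell\nu_\ell(A)\ge M/2$ outside a proportion $O(1/M)$ of $\cA(H)$.

For $g\in\cG$ we have $\|g\|\|g^{-1}\|\ll1$. So if $B=g^{-1}Ag$ is integral, then $B\in\cA(cH)$ for a constant $c$. Therefore
\begin{equation}\label{eq:alpha}
\alpha\ll\frac1M+\frac{W}{M\,\#\cA(H)},
\end{equation}
where $W$ counts the pairs $(B,g)\in\cA(cH)\times\cG$ such that $B$ has a non-degenerate characteristic polynomial $f$, the matrix $gBg^{-1}$ is integral, and $F_f(gBg^{-1})=0$.

\textbf{Step 2:} The conjugates are well spread.

Choose a prime $p\asymp Z^{1/n^2}$. For fixed $B$, clearing denominators in $F_f(gBg^{-1})=0$ gives a non-zero polynomial equation in $g$ of degree $(\log H)^{O(1)}$. Expanding its coefficients in a basis over $\Q$, we may replace it by a primitive integer polynomial. Thus $g$ lies in at most $p^{n^2-1}(\log H)^{O(1)}$ residue classes modulo $p$.

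Let $\nu(B,a)$ count the $g\in\cG$ with $g\equiv a\pmod p$ for which $gBg^{-1}$ is integral. The last condition says that $B$ preserves the lattice $g^{-1}\Z^n$, that is, a certain line modulo $\det g$. The probabilities for lines are the same as for hyperplanes. If $g$ and $g'$ give the same lattice, then $g'g^{-1}$ is an integer matrix of norm $O(1)$. Also, $\#\cG\ll Z^n$, and each class modulo $p$ contains $O(Z^np^{-n^2})$ elements of $\cG$. Hence
\[
\frac1{\#\cA(H)}\sum_{B\in\cA(cH)}\ \sum_{a \bmod p}\nu(B,a)^2\ll Z^nZ^{1-n}+Z^{2n}p^{-n^2}Z^{2-2n}\ll Z.
\]
By the Cauchy inequality,
\[
\frac{W}{\#\cA(H)}\le\left(p^{n^2-1}Z\right)^{1/2}(\log H)^{O(1)}\le Zp^{-1/2}(\log H)^{O(1)}.
\]
Now~\eqref{eq:alpha} gives $\alpha\le p^{-1/2}(\log H)^{O(1)}$, and we can take $\delta=\eta/(7n^2)$.
\end{proof}

\subsection{Traces of words}

\begin{lemma}\label{lem:trace}
Let $L\ge2$ and let $i_1,\ldots,i_L\in\{1,\ldots,s\}$ satisfy $i_j\ne i_{j+1}$ for all $j$, where $i_{L+1}=i_1$. Let $B\in\cM_n(\Z;H)$ be non-singular. Then the tuples of non-degenerate matrices in $\cA(H)^s$ with
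\begin{equation}\label{eq:trace}
\Tr\left(A_{i_1}^{k_1}\cdots A_{i_L}^{k_L}\right)=\Tr B^{k_0}
\end{equation}
for some non-zero integers $k_0,\ldots,k_L$ form a proportion $O(H^{-\delta})$ of $\cA(H)^s$, with $\delta$ as in Lemma~\ref{lem:hyper}.
\end{lemma}

\begin{proof}
Fix the characteristic polynomials $\vf$, with roots $\lambda_{i,a}$. Then
\begin{equation}\label{eq:spectral}
A_i^k=\sum_{a=1}^n\lambda_{i,a}^k\prod_{b\ne a}\frac{A_i-\lambda_{i,b}I_n}{\lambda_{i,a}-\lambda_{i,b}} .
\end{equation}
So~\eqref{eq:trace} is a polynomial equation in powers of eigenvalues, with coefficients of height $O(\log H)$. By Lemma~\ref{lem:classes} we may restrict $(k_0,\ldots,k_L)$ to a set of $(\log H)^{O(1)}$ vectors with non-zero entries, which depends only on $\vf$ and $B$. For each of them, \eqref{eq:spectral} turns~\eqref{eq:trace} into an equation of degree $O(1)$ in the entries of the $A_i$. We apply Lemma~\ref{lem:hyper} to the product of these equations. It remains to check that the left side of~\eqref{eq:trace} is not constant on $\cV_{f_1}\times\cdots\times\cV_{f_s}$.

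No non-zero power of a matrix in $\cV_{f_i}$ is scalar. So for generic $C_i\in\cV_{f_i}$ the $(1,n)$ entry $c_j$ of $C_{i_j}^{k_j}$ is non-zero for all $j$. Put
\[
A_i=g_iD_tC_iD_t^{-1}g_i^{-1},\qquad D_t=\diag(t,1,\ldots,1,t^{-1}).
\]
The coefficient of $t^{2L}$ in the trace is $\prod_jc_j\,(g_{i_j}^{-1}g_{i_{j+1}})_{n,1}$, which is non-zero for generic $g_1,\ldots,g_s$.
\end{proof}

\section{Proof of Theorems~\ref{thm:M} and~\ref{thm:SL}}

\subsection{Tuples with given determinants}
Both results rest on the following estimate.

\begin{prop}\label{prop:main}
Let $2\le r\le s$. Uniformly over non-zero integers $d_1,\ldots,d_r$, there are at most $H^{(2r-1)e+o(1)}$ tuples in $\cM_n(\Z;H)^r$ with $\det A_i=d_i$ and
\begin{equation}\label{eq:full}
A_1^{k_1}\cdots A_r^{k_r}=I_n\quad\text{for some }k_1,\ldots,k_r\in\Z\setminus\{0\}.
\end{equation}
If $d_1=\cdots=d_r=1$, their number is $O(H^{(2r-1)e-\delta})$ for some $\delta=\delta(n)>0$.
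\end{prop}

\begin{proof}
We fix the shapes of the characteristic polynomials $f_i$ and put $z_i=z(f_i)$, $\sigma_i=\sigma(f_i)$ and $\sigma=\sigma_1+\cdots+\sigma_r$. By Lemma~\ref{lem:shape} there are at most $H^{re-\sigma+o(1)}$ choices for $(f_1,\ldots,f_r)$. Note that~\eqref{eq:full} is preserved by cyclic permutations.

\textbf{Case 1:} Some $f_i$ is totally degenerate.

By Lemma~\ref{lem:charpoly} there are at most $H^{2re-\sigma+o(1)}$ tuples. Here $\sigma\ge e$, and $\sigma\ge e+1$ if a second polynomial is degenerate.

\textbf{Case 2:} No $f_i$ is totally degenerate.

We may assume that $z_1$ is the smallest of the $z_i$. Let $u$ be the number of degenerate polynomials among $f_2,\ldots,f_r$. Fix $f_1,\ldots,f_r$ and $A_2,\ldots,A_r$. We claim that
\begin{equation}\label{eq:kappa}
\#\{A_1\}\le H^{\kappa}(\log H)^{O(1)},\qquad \kappa=z_1-n+(n-1)u.
\end{equation}

Consider the following condition on $A_1$ and $\vk$.
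\begin{itemize}
\item[$(*)$] There are $W_i\in\C[A_i]$, $2\le i\le r$, with $W_i=A_i^{k_i}$ whenever $f_i$ is non-degenerate, such that $W=W_2\cdots W_r$ commutes with $A_1$ and the multiplicities $m_j$ of the eigenvalues of $W$ satisfy $\sum_jm_j^2\le z_1$.
\end{itemize}
It follows from~\eqref{eq:full}, with $W=A_1^{-k_1}$. Express $A_i^{k_i}$ by~\eqref{eq:spectral} for the non-degenerate $f_i$. By Chevalley's theorem, $(*)$ is equivalent to a Boolean combination of fixed polynomial equations over $\Z$ in the entries of $A_1,\ldots,A_r$ and the numbers $\lambda_{i,a}$ and $\lambda_{i,a}^{k_i}$. As equations in the $\lambda_{i,a}^{k_i}$, they have coefficients of height $O(\log H)$. So by Lemma~\ref{lem:classes} it suffices to consider $(*)$ for $(\log H)^{O(1)}$ vectors $\vk$, which do not depend on $A_1$.

Fix one of them. As $z_1<n^2$, we have $W\ne0$. Up to scalars, $W$ runs over a set of dimension at most $(n-1)u$. Given $W$, the matrix $A_1$ preserves each generalised eigenspace of $W$, and its characteristic polynomial there divides $f_1$. Matrices of size $m$ with a given characteristic polynomial form a variety of dimension $m^2-m$. So $A_1$ runs over a set of dimension at most $\sum_j(m_j^2-m_j)\le z_1-n$.

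Hence the complex matrices $A_1$ with characteristic polynomial $f_1$ which satisfy $(*)$ form a constructible set of dimension at most $\kappa$. Its closure has degree $O(1)$, so it contains $O(H^\kappa)$ elements of $\cM_n(\Z;H)$. This proves~\eqref{eq:kappa}.

By Lemma~\ref{lem:charpoly}, applied to $A_2,\ldots,A_r$, the number of tuples in this case is at most
\[
H^{(2r-1)e+\kappa-\sigma+o(1)}.
\]
We now use Lemma~\ref{lem:shape}(ii). If $f_1$ is non-degenerate, then $\kappa=(n-1)u\le\sigma-u$. Otherwise all $f_i$ are degenerate and $\sigma_1+\sigma_2\ge z_1$, so
\[
\kappa=z_1-1+(r-2)(n-1)\le\sigma-1.
\]

This proves the first assertion. Moreover, we have saved a further factor $H$ unless, after a cyclic permutation, $f_2,\ldots,f_r$ are non-degenerate and $f_1$ is either non-degenerate or totally degenerate. It remains to treat these tuples when all $d_i=1$.

If $r=2$, then $f_1$ is non-degenerate by~\eqref{eq:full}. Lemma~\ref{lem:old}(ii) and~\eqref{eq:kappa} leave $H^{o(1)}$ choices of $A_1$ for each $A_2$. This gives at most $H^{2e+o(1)}\le H^{3e-1+o(1)}$ pairs.

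Let $r\ge3$ and fix $f_1$. Then $\Tr(A_2^{k_2}\cdots A_r^{k_r})=\Tr A_1^{-k_1}$, and the right side depends only on $f_1$ and $k_1$. By Lemma~\ref{lem:trace} there are $O(H^{2(r-1)e-\delta})$ choices for $A_2,\ldots,A_r$. In the non-degenerate case there are $O(H^e)$ polynomials $f_1$ and, by~\eqref{eq:kappa}, $H^{o(1)}$ choices for $A_1$. In the totally degenerate case there are $H^{o(1)}$ polynomials $f_1$ and at most $H^{e+o(1)}$ choices for $A_1$. After decreasing $\delta$, the second assertion follows.
\end{proof}

By Lemma~\ref{lem:old}(i), the total number of tuples in $\cM_n(\Z;H)^r$ satisfying~\eqref{eq:full} is therefore at most
\begin{equation}\label{eq:alldet}
H^{(2r-1)e+\lfloor r/2\rfloor n+o(1)}=H^{rn^2-\lceil r/2\rceil n-e+o(1)}.
\end{equation}

\subsection{Concluding the proofs}
A tuple of non-singular matrices is dependent if and only if it has an entry of finite order, or a sub-tuple of length $r\ge2$ satisfying~\eqref{eq:full}.

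By Lemma~\ref{lem:charpoly} we have $T_n(H)\le H^{e+o(1)}$, and $\cM_n(\Z;H)$ contains at most $H^{n^2-n+o(1)}$ singular matrices. So the tuples with an entry of finite order give the main terms of both theorems, with admissible errors. Theorem~\ref{thm:SL} now follows from the second assertion of Proposition~\ref{prop:main}.

For Theorem~\ref{thm:M}, we need at most $H^{(r-1)n^2+\vartheta_n+o(1)}$ tuples to satisfy~\eqref{eq:full}. Note that $\vartheta_n=e-\min\{n,e\}$. For $r\ge3$ the exponent in~\eqref{eq:alldet} is at most $(r-1)n^2+e-n+o(1)$, which suffices.

Let $r=2$. By Lemma~\ref{lem:old}(ii), each $A_2$ leaves $H^{o(1)}$ characteristic polynomials for $A_1$. If $A_2$ is non-degenerate, then $A_1$ commutes with the matrix $A_2^{k_2}$, which has distinct eigenvalues. So $A_1$ is diagonal in the eigenbasis of $A_2$, and we get at most $H^{n^2+o(1)}$ pairs. If $A_2$ is degenerate, then~\eqref{eq:deg} and Lemma~\ref{lem:charpoly} give at most $H^{n^2+\vartheta_n+o(1)}$ pairs. This concludes the proof.

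\section{Proof of Theorem~\ref{thm:max}}

\subsection{Upper bound}
A tuple of maximal rank satisfies~\eqref{eq:full} with $r=s$, so the bound follows from~\eqref{eq:alldet}.

\subsection{Lower bound}
We first construct a bounded list of matrices which satisfy no relation by themselves, but whose conjugates produce all of $\SL_n(\Z)$.

By row reduction, each element of $\SL_n(\Z)$ is a product of a bounded number of matrices from the coordinate copies of $\SL_2(\Z)$. By Morgan, Rapinchuk and Sury~\cite[Theorem~1.1]{MRS}, each element of $\SL_2(\Z[1/2])$ is a product of at most nine elementary matrices over $\Z[1/2]$. Up to a permutation of coordinates, these have the form $D^{-a}E^bD^a$ with $a,b\in\Z$, where
\[
D=\begin{pmatrix}2&0\\0&1\end{pmatrix},\qquad E=\begin{pmatrix}1&1\\0&1\end{pmatrix}.
\]
We embed $\GL_2$ in the upper left corner of $\GL_n$. Thus there are $t=t(n)$ and matrices $E_1,\ldots,E_t$, each conjugate under $\GL_n(\Z)$ to $D$ or $E$, such that
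\begin{equation}\label{eq:BG}
\SL_n(\Z)\subseteq\langle E_1\rangle\cdots\langle E_t\rangle .
\end{equation}
Put $E_{t+j}=E_j$ for $j=1,\ldots,t$.

Every non-zero power of $D$ or $E$ moves the interval $(1,2)\subseteq\mathbb P^1(\R)$ into its complement $\Omega$. Choose $\gamma_1,\ldots,\gamma_{2t}\in\SL_2(\Z)$ so that the arcs $\gamma_j\Omega$ are disjoint. For example, take high powers of hyperbolic elements with distinct attracting points and with repelling points in $(1,2)$. Let $U_j$ be $\gamma_jD\gamma_j^{-1}$ or $\gamma_jE\gamma_j^{-1}$, according to the type of $E_j$. By the ping-pong lemma, $(U_1,\ldots,U_{2t})$ is free. Also $E_j=V_jU_jV_j^{-1}$ with $V_j\in\GL_n(\Z)$.

Let $r=\lfloor(s-6t-1)/2\rfloor$. Scalar matrices show that $\cN^*_{n,s}(H)$ is non-empty for large $H$, so by enlarging $c_n$ we may assume that $r\ge1$. Put $Z=cH^{n/2}$ with a small constant $c>0$. Choose distinct primes $\ell_1,\ldots,\ell_{2r}\in[Z,2Z]$ and put $\ell_{2r+1}=\ell_1$. With the sets of Lemma~\ref{lem:prime}, choose
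\[
A_i\in\cG_{\ell_{2i-1}}\cG_{\ell_{2i}},\qquad B_i\in\cG_{\ell_{2i}}\cG_{\ell_{2i+1}},\qquad i=1,\ldots,r.
\]
These matrices have norm $O(c^{2/n}H)$. A product $gg'\in\cG_\ell\cG_{\ell'}$ determines its factors, since $g\Z^n$ is the only lattice of index $\ell$ containing $gg'\Z^n$. So the number of choices for $(A_1,\ldots,A_r,B_1,\ldots,B_r)$ is
\begin{equation}\label{eq:choices}
\gg(Z/\log Z)^{2r}Z^{4r(n-1)}=H^{2r(n^2-n/2)+o(1)}.
\end{equation}

Fix distinct odd primes $q_0$ and $q_j,q_j'$, $1\le j\le2t$, and let $q$ be their product. Write $\mathbf U_j$ for the triple $(q_jV_j,U_j,q_j'V_j^{-1})$ and consider the tuple
\begin{equation}\label{eq:tuple}
\left(q_0A_1,A_2,\ldots,A_r,\ \mathbf U_1,\ldots,\mathbf U_t,\ B_1,\ldots,B_r,\ \mathbf U_{t+1},\ldots,\mathbf U_{2t},\ qI_n\right).
\end{equation}
It has length at most $s$, and its entries lie in $\cM_n(\Z;H)$.

The matrices $P=A_1\cdots A_r$ and $Q=B_r\cdots B_1$ have the same squarefree determinant, and hence the same Smith normal form. So $PWQ^{-1}W'=I_n$ for some $W,W'\in\SL_n(\Z)$. Give the exponent $-1$ to the $B_i$ and to $qI_n$, choose the exponents of the $U_j$ by applying~\eqref{eq:BG} to $W$ and $W'$, and give the exponent $1$ to all other entries. This shows that~\eqref{eq:tuple} is dependent.

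Conversely, take any relation~\eqref{eq:rel} for this tuple and compare the powers of $\ell_i$, $q_0$, $q_j$ and $q'_j$ in the determinants. We see that the exponents of all entries other than the $U_j$ are those just listed, multiplied by a common integer. This integer is non-zero, since $(U_1,\ldots,U_{2t})$ is free. Hence a minimal dependent sub-tuple of~\eqref{eq:tuple} omits only some of the $U_j$, and it is of maximal rank.

If its length is $s-a$, replace its last entry by the $a+1$ entries
\[
qp_1\cdots p_aI_n,\quad p_1I_n,\quad\ldots,\quad p_aI_n,
\]
where $p_1,\ldots,p_a$ are new fixed odd primes. In any relation these entries have exponents $k,-k,\ldots,-k$, so the new tuple belongs to $\cN^*_{n,s}(H)$. Each tuple arises in $O(1)$ ways, and $2r\ge s-6t-2$. The lower bound now follows from~\eqref{eq:choices}.

\section{Proof of Theorem~\ref{thm:free}}

By~\eqref{eq:deg} we may assume that all matrices are non-degenerate, and in particular of infinite order. After cyclic reduction, a relation then has at least two syllables, and its first and last syllables involve different matrices of the tuple. There are $O(1)$ possible sequences of indices. For each of them we apply Lemma~\ref{lem:trace} with $\cA=\cM_n(\Z)$ and $B=I_n$.

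\section{Proof of Theorem~\ref{thm:GS}}

It suffices to treat $s=2$. We use~\cite[Proposition~3.1]{BFML}, which under the hypothesis gives the following. Let $J$ be a finite set of at least two places of $\Q$. Suppose that a discrete subgroup of $\prod_{v\in J}\PGL_n(\Q_v)$ is Zariski dense in each factor and has a non-discrete projection to each proper subproduct. Then it is an irreducible lattice.

By the Zassenhaus lemma~\cite[Theorem~8.16]{Rag}, there is a ball $\Omega$ around $I_n/2$ such that every discrete subgroup of $\PGL_n(\R)$ generated by elements of $\Omega$ is nilpotent. We take $\Omega$ inside the unit cube and consider pairs of integer matrices $A,B\in H\Omega$.

A positive proportion of these pairs have coprime determinants. Indeed, small primes are handled by the Chinese remainder theorem, and a prime $p\le H$ divides both determinants with probability $O(p^{-2})$. For non-singular $A$ there are $O(1)$ primes $p>H$ dividing $\det A$, and each divides $\det B$ with probability $O(1/H)$.

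Discarding $o(H^{2n^2})$ pairs, we may also assume that $A$ and $B$ are non-degenerate, by~\eqref{eq:deg}, and that together they act absolutely irreducibly on $\mathfrak{sl}_n$, which is a non-empty Zariski open condition. Then the group $\Gamma$ which they generate in $\PGL_n(\Q)$ is infinite and Zariski dense. In particular it is not discrete in $\PGL_n(\R)$. For each prime $p$, one of $A$ and $B$ gives an element of infinite order in the compact group $\PGL_n(\Z_p)$. So $\Gamma$ is not discrete in $\PGL_n(\Q_p)$ either.

However, $\Gamma$ is discrete in the product over $\infty$ and the primes dividing $\det AB$. Take a minimal set $J$ of places for which it is discrete. Then $\#J\ge2$, and so $\Gamma$ is an irreducible lattice in a group of rank at least two. By the normal subgroup theorem of Margulis~\cite[Chapter~IV]{Mar}, its abelianisation is finite. If $(A,B)$ were free, then $\langle A,B\rangle$ would have trivial centre and $\Gamma$ would be free of rank two. This is a contradiction.

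\section{Comments and open questions}

We expect that $\vartheta_n$ in Theorem~\ref{thm:M} can be replaced by $0$ for every $n$. Our argument loses because the exponent vectors supplied by Lemma~\ref{lem:classes} depend on the characteristic polynomials of all the matrices, including the one we solve for.

Theorem~\ref{thm:max} does not give the exact exponent for a given $s$. The construction behind its lower bound relies on unipotent matrices, and it is natural to ask what happens when all matrices are non-degenerate.

Finally, by Theorem~\ref{thm:GS}, a proof that almost all pairs of integer matrices are free would refute the Greenberg--Shalom hypothesis. If the hypothesis holds, then Theorem~\ref{thm:free} shows that the least number of syllables in a relation tends to infinity for almost all non-free pairs. It would be interesting to know how fast it grows.

\end{document}
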